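\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\renewcommand{\S}{{\mathcal S}}

\begin{document}

\title{Solution-free sets with high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an irreducible polynomial
equation, subject to a mild normality hypothesis, to have solution-free sets of
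residues with density arbitrarily close to $1$, and we find how quickly the density
can approach $1$. The product-free sets of Kurlberg, Lagarias, and Pomerance
come from one of exactly four sources. Another source is traces of Frobenius:
we give a family of equations which have such sets precisely when two elliptic
curves are not isogenous.
\end{abstract}

\maketitle

\section{Introduction}

Fix a system of polynomial equations with integer coefficients in the variables
$x_1,\dots,x_k$, and let $X$ be the variety that it defines. Call a set
$\S\subset\Z/n\Z$ {\em $X$-free} if the system has no solution modulo $n$ with all
of its coordinates in $\S$. Let $D_X(n)$ be the greatest value of $|\S|/n$ for such
a set, and put
$$
\eps_X(N)=\min_{n\le N}\,(1-D_X(n)).
$$
We call $X$ {\em avoidable} if $\eps_X(N)\to0$ as $N\to\infty$. In that case there
are periodic sets of integers, of density as near to $1$ as we please, in which the
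system cannot be solved.

For $a+b=c$ one has $D_X(n)\le1/2$. Pomerance and Schinzel~\cite{PS} proved this
bound for $ab=c$ when $n$ lies outside a set of very small density.
Kurlberg, Lagarias, and Pomerance~\cite{KLP1} then discovered that $ab=c$ is
nevertheless avoidable, and in~\cite{KLP2} they proved that for this equation
\begin{equation}\label{eq:KLP}
\eps_X(N)\asymp\frac1{(\log\log N)^{1-\frac12\e\log2}\sqrt{\log\log\log N}}.
\end{equation}
It is also shown in~\cite{KLP1} that $a_1\cdots a_r=b_1\cdots b_s$ is avoidable for
$r\ne s$, as is the equation $abc=d^2$, which arose in work of Hajdu, Schinzel, and
Ska\l ba~\cite{HSS}. These constructions count the prime factors on each side, and
so they are tied to monomial equations.

In this paper we treat a general equation. Our results apply, for example, to every
absolutely irreducible equation in at least three variables that defines a normal
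hypersurface. We show that exactly one of the following holds, where $c$ denotes a
positive constant:
\begin{enumerate}[(1)]
\item $\eps_X(N)\ll N^{-c}$;
\item $\log(1/\eps_X(N))\asymp\log N/\log\log N$;
\item $\eps_X(N)\to0$, but $\eps_X(N)\gg(\log\log N)^{-c}$;
\item $\eps_X(N)\gg1$.
\end{enumerate}
Examples are $a^2+b^2=3(c^2+d^2)$, $ab^2=c^2$, $ab=c$, and $ab+1=cd$, respectively.
Theorem~\ref{thm:main} tells which case occurs, and in case (3) it gives an
asymptotic formula for $\log(1/\eps_X(N))$. The formula recovers the exponent in
\eqref{eq:KLP}, though not the triple logarithm.

The formula has two terms. The first comes from finitely many special values of the
variables, such as the value $0$ for $ab=c$. The second has no counterpart for
monomial equations, and it depends on the error terms in counting points on curves
modulo $p$. Because of it,
\begin{equation}\label{eq:yes}
x(x+1)(x+4)u^2=y(y-1)(y-8)v^2
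\end{equation}
is avoidable, with $\eps_X(N)=(\log\log N)^{-1/4+o(1)}$, while
\begin{equation}\label{eq:no}
x(x+1)(x+4)u^2=y(y-1)(y-9)v^2
\end{equation}
is not avoidable. The difference is that the two cubics in \eqref{eq:no} define
isogenous elliptic curves.

We also find the exponents for the other equations in~\cite{KLP1}, and we confirm the
suggestion made there that the moduli with a product-free set of density greater than
a given number have an asymptotic density.

Several of our tools have antecedents. Linear programming duality is the method
of~\cite{KLP2}. A minimax of marginal entropies governs vertex covers in powers of a
fixed hypergraph, by work of Strassen~\cite{St} and of Tao and Sawin~\cite{TS}, and
the resulting dichotomy for products is in the spirit of Kakutani~\cite{Ka}.
Lemma~\ref{lem:mixing} is a form of Tao's algebraic regularity lemma~\cite{T};
see~\cite{CL} for a Galois-theoretic treatment of that result. The effect of the
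special fibres of a single map on local solubility is studied by Loughran and
Smeets~\cite{LSm} and by Loughran and Sofos~\cite{LSo}. Our main task is to treat the
$k$ coordinate maps together, with an error that is summable over the primes.

\section{The main theorem}

We regard $X$ as a reduced variety over $\Q$, of dimension $d$, and we write
$X(\Z_p)$ for the set of solutions in $\Z_p^k$. In this section we assume that $X$ is
geometrically irreducible, that $k\ge2$, and that any two of the $x_i$ are
algebraically independent on $X$. These assumptions hold for any absolutely
irreducible equation in which at least three variables occur.

We say $X$ is {\em locally obstructed} if, for some prime $p$, there is a finite
subset of $\Z_p$ containing at least one coordinate of each point of $X(\Z_p)$. The
variable $x_i$ is {\em composite} if $\Q(x_i)$ is not algebraically closed in
$\Q(X)$, that is, if the generic fibre of $x_i$ is geometrically reducible. We say $X$
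is {\em almost normal} if it is normal outside finitely many hyperplanes $x_i=t$.

To state the result we attach two convex problems of bounded size to each large prime
$p$. Let $h\in\Z[t]$ be nonzero with distinct roots. Let $R\in\Z[t,Z]$ be monic in $Z$,
with a discriminant that vanishes only at roots of $h$. Let $T_p$ be the set of roots
of $h$ in $\F_p$, which we call {\em special} residues, and let
$B_p=\F_p\setminus T_p$. Partition $B_p$ into {\em cells} according to the Frobenius
class in the Galois group of $R$ over $\F_p(t)$. For a cell $C$, put
$\mu(C)=|C|/|B_p|$.

A solution $x\in X(\Z_p)$ is {\em shallow} if $p^2\nmid h(x_i)$ for all $i$. Its
{\em vector} is $(v_{i,t})_{i\le k,\,t\in T_p}$, where $v_{i,t}=1$ if
$x_i\equiv t\pmod p$ and $v_{i,t}=0$ otherwise. Let $\K_p$ be the convex cone generated
by the vectors of the shallow solutions. If no coordinate of a solution is special
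modulo $p$, its {\em pattern} is the $k$-tuple of cells in which its coordinates lie.

Let $Q(x)=x\log x-x+1$, with $Q(0)=1$, and let $\Theta$ be the set of
$\theta\in[0,1]^k$ with $\sum\theta_i=1$. For $\theta\in\Theta$ define
\begin{align}
c_p(\theta)&=\inf_{w\in\K_p}\ \sum_i\theta_i\sum_{t\in T_p}Q(w_{i,t}),\label{eq:c}\\
q_p(\theta)&=\min_\pi\ \sum_i\theta_i\sum_C\mu(C)\,
Q\left(\frac{\pi_i(C)}{\mu(C)}\right).\label{eq:q}
\end{align}
Here $\pi$ runs over the probability distributions on the patterns that occur, and
$\pi_i$ is the $i$th marginal. With $p_0$ a large constant, put
$$
A_p(\theta)=\frac{c_p(\theta)}p+q_p(\theta),\qquad
M(y)=\sup_{\theta\in\Theta}\sum_{p_0<p\le y}A_p(\theta).
$$

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $X$ is locally obstructed, then $\eps_X(N)\ll N^{-c}$ for some $c>0$.
\item If $X$ is almost normal, is not locally obstructed, and has a composite
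variable, then for large $N$,
$$
\log\frac1{\eps_X(N)}\asymp\frac{\log N}{\log\log N}.
$$
\item Suppose $X$ is not locally obstructed and has no composite variable. Then $h$
and $R$ can be chosen with the following properties. The function $c_p$ depends only on
the Frobenius class of $p$ in a fixed Galois number field, and $A_p(\theta)\ll1/p$
uniformly in $\theta$. If $M$ is bounded, then $X$ is not avoidable. Otherwise,
$$
\log\frac1{\eps_X(N)}\sim M(\log N)\quad\hbox{as }N\to\infty.
$$
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:criterion}
An almost normal $X$ is avoidable if and only if one of the following holds,
the last two being understood in case {\rm(iii)} of the theorem:
\begin{enumerate}[{\rm(a)}]
\item $X$ is locally obstructed;
\item some variable is composite;
\item $(1,\dots,1)\notin\K_p$ for a set of primes of positive density;
\item $\sum_pq_p(1/k,\dots,1/k)$ diverges.
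\end{enumerate}
\end{cor}

\begin{cor}\label{cor:power}
Suppose $X$ is not locally obstructed and each map $(x_i,x_j)$ with $i\ne j$ has a
geometrically irreducible generic fibre. Then
$$
\eps_X(N)=(\log\log N)^{-\kappa+o(1)},
$$
where $\kappa$ is the supremum over $\theta$ of the mean value of $c_p(\theta)$ over
the primes. Moreover, $X$ is avoidable if and only if $\kappa>0$.
\end{cor}

Here is the idea of the proof. At each prime we try to choose a random $p$-adic
solution whose coordinates are each uniformly distributed, and we measure the failure
by relative entropy. If the total failure over the primes dividing $n$ is small, a
random solution is likely to lie in any very dense set. If it is large, the Lagrange
multipliers supply multiplicative weights such that every solution has a coordinate of
abnormally large weight, and the residues of normal weight are $X$-free. For $ab=c$
the weights essentially count prime factors. The work lies in showing that the least
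failure at $p$ is $A_p(\theta)+O(p^{-5/4})$.

Below, implied constants and the meaning of ``large $p$'' may depend on the system and
on $h$ and $R$.

\subsection*{Tests and couplings}
The two lemmas here hold for any system. Greenberg~\cite{G} proved that there are
positive integers $C_1,C_2$ with the following property. For every prime $p$ and every
integer $\ell\ge0$, a solution modulo $p^{C_1\ell+v_p(C_2)+1}$ is congruent modulo
$p^{\ell+1}$ to a point of $X(\Z_p)$. So we may fix $m\ge2$ such that, for large $p$,
each solution modulo $p^m$ is congruent modulo $p^2$ to a point of $X(\Z_p)$.

Given $h$ and $\theta$, a {\em test} at $p$ is a $k$-tuple of functions
$g_i:\F_p\to[0,\infty)$, with positive means $\overline g_i$, such that
$$
\prod_ig_i(x_i\bmod p)^{\theta_i}\ge1\quad\hbox{for every shallow }x\in X(\Z_p).
$$
Its {\em gain} is $-\sum_i\theta_i\log\overline g_i$.

\begin{lemma}\label{lem:test}
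{\rm(a)} Let $\PP$ be a finite set of large primes, with a test of gain $\gamma_p$ at
each $p\in\PP$, all for the same $h$ and $\theta$. For $n=\prod_{p\in\PP}p^m$ we have
$$
1-D_X(n)\le k\exp\Big(-\sum_{p\in\PP}\gamma_p\Big)+\sum_{p\in\PP}\frac{\deg h}{p^2}.
$$
{\rm(b)} Suppose there are such tests at all $p>p_1$, with gains
$\kappa_p+O(p^{-5/4})$, where $0\le\kappa_p\ll1/p$. If
$K=\sum_{p_1<p\le\log N}\kappa_p$, then
$$
\log(1/\eps_X(N))\ge K-O(\log(K+2)).
$$
\end{lemma}

\begin{proof}
Let $\gamma=\sum\gamma_p$ and $G_i(a)=\prod_{p\in\PP}g_{i,p}(a)$. By the Chinese
remainder theorem, the means satisfy $\prod_i\overline G_i^{\,\theta_i}=\e^{-\gamma}$.
Let $\S$ be the set of $a\bmod n$ such that $G_i(a)<\e^\gamma\overline G_i$ for all $i$
and $p^2\nmid h(a)$ for all $p\in\PP$. A solution $(a_i)$ in $\S$ would agree modulo
each $p^2$ with a shallow solution, giving
$$
1\le\prod_iG_i(a_i)^{\theta_i}<\e^\gamma\prod_i\overline G_i^{\,\theta_i}=1.
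$$
So $\S$ is $X$-free, and Markov's inequality gives (a).

For (b), take the primes with $\max(p_1,\e^K)<p\le(\log N)/2m$. Then $n\le N$ by
Chebyshev's estimate. The omitted primes contribute $O(\log(K+2))$ to $K$, and the
last sum in (a) is $O(\e^{-K})$.
\end{proof}

A {\em coupling} at $p$ is a probability measure on $X(\Z_p)$ under which each $x_i$
has a bounded density $W_i$ with respect to Haar measure on $\Z_p$. Its
{\em entropies} are
$$
H_{i,p}=\int_{\Z_p}Q(W_i)=\int_{\Z_p}W_i\log W_i\ge0.
$$

\begin{lemma}\label{lem:coupling}
Suppose there is a coupling at every prime, with all the densities at most $b$.

{\rm(a)} We have $1-D_X(n)\ge b^{-\omega(n)}/k$, where $\omega(n)$ is the number of
primes dividing $n$.

{\rm(b)} If also $H_{i,p}\ll1/p$, and $H=\max_i\sum_{p\le\log N}H_{i,p}$, then
$$
\log(1/\eps_X(N))\le H+O(\sqrt{H+1}).
$$
\end{lemma}

\begin{proof}
Let $\S\subset\Z/n\Z$ be $X$-free, and choose $x$ from the product of the couplings at
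the primes dividing $n$. Then $x_i$ has density $W_i=\prod_{p\mid n}W_{i,p}$, and some
$x_i\bmod n$ always lies outside $\S$. Since $W_i\le b^{\omega(n)}$, we get (a).

If $n\le N$, the primes $p>\log N$ dividing $n$ have bounded reciprocal sum. So
$\log W_i(x_i)$ has mean at most $H+O(1)$. It is a sum of independent terms, and
$W(\log W)^2\ll_bQ(W)$ on $[0,b]$, so its variance is $O(H+1)$. By Chebyshev's
inequality there is a number $H'=H+O(\sqrt{H+1})$ such that, with probability at least
$1/2$, we have $W_i(x_i)\le\e^{H'}$ for all $i$. Hence
$1/2\le k\e^{H'}(1-|\S|/n)$, which proves (b).
\end{proof}

\subsection*{The geometry of the solutions}
We use three standard results, all uniform for varieties defined by a bounded number
of equations of bounded degree in a bounded number of variables;
see~\cite{LW}, \cite{FJ}, and \cite[Chapter 9]{KS}. By the Lang--Weil estimate, a
geometrically irreducible variety of dimension $e$ over $\F_p$ has $p^e+O(p^{e-1/2})$
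rational points. By Chebotarev's theorem, for a Galois \'etale cover of such a variety,
assumed smooth, the Frobenius classes of the rational points all lie in one coset of
the geometric Galois group, and they are equidistributed there with error
$O(p^{-1/2})$. By the Bertini--Noether theorem, in a family over an integral base of
finite type over $\Z$, the number and dimensions of the geometric components of the
generic fibre persist over a dense open subset. We also use without comment that
finitely many geometric conditions over $\Qb$ persist modulo all large primes.

By Hironaka's theorem~\cite{Hi} there is a proper birational map $Y_0\to X$ with $Y_0$
smooth. Resolve in turn the components of the closed set over which this map is not an
isomorphism, and continue by induction on the dimension. The disjoint union $Y$ of all
these resolutions is smooth, it is proper over $X$, and every point of $X(\Q_p)$ lifts
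to $Y(\Q_p)$. For large $p$, a fixed model of $Y$ is smooth over $\Z_p$ and proper over
affine $k$-space, so $Y(\Z_p)$ maps onto $X(\Z_p)$.

Let $Y^\circ\subset Y$ be the open set where none of the differentials $dx_i$
vanishes. By generic smoothness, each $x_i$ has only finitely many critical values on
$Y(\Qb)$.

\begin{lemma}\label{lem:lift}
{\rm(a)} If $X$ is not locally obstructed, there is a coupling at every prime.

{\rm(b)} For large $p$, each probability measure $\nu$ on $Y^\circ(\F_p)$ gives a
coupling whose density $W_i$ equals $p\,\nu(x_i=t)$ on the residue class $t\bmod p$.

{\rm(c)} Suppose $h$ vanishes at all the critical values. For large $p$, the shallow
solutions and $Y^\circ(\F_p)$ have the same image in $\F_p^k$.
\end{lemma}

\begin{proof}
For (a), some point of $X(\Z_p)$ has no coordinate equal to a critical value. It lifts
to $Y^\circ(\Q_p)$, where each $x_i$ is a submersion. The uniform measure on a small
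ball about the lift gives a coupling.

For (b), the lifts to $Y(\Z_p)$ of a point of $Y^\circ(\F_p)$ form a polydisc. By
Hensel's lemma, each $x_i$ of a uniformly random lift is uniformly distributed in its
residue class. Such a lift is shallow with probability at least $1-k/p$, which also
gives one inclusion in (c).

For the other inclusion, partition the reduced critical locus of $x_i$ over $\Q$ into
smooth locally closed pieces. For large $p$ these are smooth over $\Z_p$ and cover the
critical locus modulo $p$. So if $y\in Y(\Z_p)$ and $dx_i$ vanishes at $y\bmod p$,
Hensel's lemma gives a $\Z_p$-point $z\equiv y\pmod p$ on one of the pieces. Then
$h(x_i(z))=0$, and Taylor's formula gives $x_i(y)\equiv x_i(z)\pmod{p^2}$. Thus the
image of $y$ is not shallow.
\end{proof}

From here through Proposition~\ref{prop:local} we assume that no variable is composite.

We first choose $R$. For an ordered pair $i\ne j$, write $s=x_i$ and $t=x_j$. Let
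$P\in\Z[s,t,Z]$, monic in $Z$, be the minimal polynomial of a generator of the
algebraic closure of $\Q(s,t)$ in $\Q(X)$. Let $\Lambda=\overline{\Q(s)}$, let $E_0$
be the splitting field of $P$ over $\Lambda(t)$, and let $L_0$ be the algebraic closure
of $\Qb(t)$ in $E_0$. Then
$$
[L_0:\Qb(t)]=[L_0\Lambda:\Lambda(t)]\le[E_0:\Lambda(t)]<\infty.
$$
Choose $R$, monic and separable in $Z$, so that its splitting field $L$ over $\Qb(t)$
contains the fields $L_0$ for all pairs $i,j$.

Next we choose $h$. Take a finite Galois-stable set $T_0\subset\Qb$ such that for each
$t\notin T_0$ and each $i$:
\begin{itemize}
\item $t$ is not a critical value of $x_i$, and $R(t,Z)$ has distinct roots;
\item the fibre $x_i=t$ of $Y_0$ is geometrically irreducible of dimension $d-1$, and
each $x_j$ with $j\ne i$ is nonconstant on it.
\end{itemize}
This is possible because the generic fibres have these properties. Partition the set of
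points of $Y^\circ(\Qb)$ having some coordinate in $T_0$ into finitely many irreducible
locally closed {\em strata}, permuted by the Galois group, so that on each stratum each
$x_i$ either is constant or takes no value in $T_0$. Let $T$ consist of $T_0$ and all
the values of coordinates that are constant on a stratum. Let $h$ have the elements of
$T$ as its simple roots.

Fix a Galois number field that contains $T$ and over which the strata are defined. For
large $p$, reduce modulo a prime above $p$, with Frobenius element $\sigma$. Then $T_p$
is identified with the set of elements of $T$ fixed by $\sigma$. Call the following
vectors {\em basic}:
\begin{itemize}
\item the unit vector at $(i,t)$, for each $i$ and each $t\in T\setminus T_0$ fixed by
$\sigma$;
\item for each $\sigma$-stable stratum, the vector with $v_{i,t}=1$ if $x_i$ is
identically $t$ on the stratum, and $v_{i,t}=0$ otherwise.
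\end{itemize}

\begin{lemma}\label{lem:cone}
For large $p$ the basic vectors generate $\K_p$, so $c_p$ depends only on the class of
$\sigma$. For each basic $v$ there is a probability measure $\lambda_v$ on the points
of $Y^\circ(\F_p)$ with vector $v$, such that $\lambda_v(x_i=t)\ll1/p$ for all $i$ and
all $t\in B_p$.
\end{lemma}

\begin{proof}
A basic vector $v$ comes from a geometrically irreducible variety over $\F_p$, namely a
fibre of $Y_0$ or a stratum. On this variety every coordinate is either nonconstant or
equal to a special constant. By Lang--Weil, a nonconstant coordinate takes any given
value on a proportion $O(1/p)$ of the rational points. Let $\lambda_v$ be the uniform
measure on the points where no nonconstant coordinate is special. These points lie in
$Y^\circ$ and have vector $v$, so $v\in\K_p$ by Lemma~\ref{lem:lift}(c).

Conversely, let $y\in Y^\circ(\F_p)$. If $y$ has no coordinate in $T_0$, its vector is
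a sum of basic unit vectors. Otherwise $y$ lies on a unique stratum, which must be
$\sigma$-stable. The nonconstant coordinates on this stratum avoid $T_0$, so the vector
of $y$ is the vector of the stratum plus a sum of basic unit vectors.
\end{proof}

Let $V$ be the set of points of $Y_0(\F_p)$ with no special coordinate, and let
$\lambda$ be the uniform probability measure on $V$. For a signed measure $\nu$ on
points of $Y(\F_p)$ with no special coordinate, let $\rho_i(\nu)$ be the function
$t\mapsto|B_p|\,\nu(x_i=t)$ on $B_p$. Norms of functions on $B_p$ refer to the uniform
probability measure. The choice of $T_0$ and Lang--Weil give
\begin{equation}\label{eq:flat}
\|\rho_i(\lambda)-1\|_\infty\ll p^{-1/2}.
\end{equation}
The next lemma says that the cells account for essentially all the correlation between
two coordinates.

\begin{lemma}\label{lem:mixing}
Let $p$ be large and $i\ne j$. If a real function $f$ on $B_p$ has sum $0$ over each
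cell, then
$$
\|\rho_i(f(x_j)\lambda)\|_2\ll p^{-1/4}\|f\|_2.
$$
\end{lemma}

\begin{proof}
We keep the notation used in choosing $R$ and begin in characteristic $0$. Let
$E=E_0L$, which is the splitting field of $RP$ over $\Lambda(t)$. Since $E_0/L_0$ is a
regular extension, so is $E/L$. Let $s'$ be a new indeterminate, and define $\Lambda'$
and $E'$ with $s'$ in place of $s$. The fields $E$ and $E'$ are algebraic over $L(s)$
and $L(s')$, so they are algebraically independent over $L$. Since $E/L$ is regular,
they are linearly disjoint over $L$ (see~\cite[Chapter VIII]{La}). Hence
\begin{equation}\label{eq:degrees}
[EE':L\Lambda\Lambda']=[E:L\Lambda]\,[E':L\Lambda'].
\end{equation}
Choose $t_0\in\Qb$ at which the discriminants of $R$, $P(s,t,Z)$, and $P(s',t,Z)$ are
nonzero. Expanding their roots in powers of $t-t_0$ embeds $EE'$ in
$\Lambda\Lambda'((t-t_0))$. So $EE'$ is regular over $\Lambda\Lambda'$, and none of the
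degrees in \eqref{eq:degrees} changes when the constants are extended to
$\overline{\Q(s,s')}$.

The Bertini--Noether theorem, applied to Galois resolvents, shows that these geometric
degrees are preserved under specialization outside a hypersurface. So for all but
$O(p)$ pairs $(s,s')\in\F_p^2$, the following holds:
\begin{itemize}
\item[$(*)$] over $\overline\F_p(t)$, the splitting fields of $R\cdot P(s,t,Z)$ and
$R\cdot P(s',t,Z)$ are linearly disjoint over the splitting field of $R$.
\end{itemize}

For $s,t\in B_p$ put
$$
J(s,t)=p^{2-d}\,|\{y\in V:x_i(y)=s,\ x_j(y)=t\}|.
$$
The choice of $T_0$ ensures that these fibres have dimension at most $d-2$, so $J\ll1$.
Off a fixed plane curve, their geometric components correspond to the roots of
$P(s,t,Z)$, compatibly with Frobenius. Let $E_s$ be the splitting field of
$R\cdot P(s,t,Z)$ over $\F_p(t)$. For $\gamma\in{\rm Gal}(E_s/\F_p(t))$, let
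$r_s(\gamma)$ be the number of roots of $P(s,t,Z)$ fixed by $\gamma$. By Lang--Weil,
apart from $O(1)$ exceptional $s$ we have
\begin{equation}\label{eq:J}
J(s,t)=r_s({\rm Frob}_t)+O(p^{-1/2})
\end{equation}
for all but $O(1)$ values of $t$.

Let $\Gamma_s$ be the normal subgroup fixing the roots of $R$ and the constants of
$E_s$, and let $r_s^\flat(\gamma)$ be the average of $r_s$ over $\gamma\Gamma_s$. The
fixed field of $\Gamma_s$ is a constant extension of the splitting field of $R$, and
every ${\rm Frob}_t$ acts on the constants in the same way. So
$r_s^\flat({\rm Frob}_t)$ is defined for all $t\in B_p$ and depends only on the cell
of $t$. Put
$$
J_0(s,t)=J(s,t)-r_s^\flat({\rm Frob}_t),
$$
taking $r_s^\flat=0$ for exceptional $s$. By the hypothesis on $f$, we have
$\sum_tJ(s,t)f(t)=\sum_tJ_0(s,t)f(t)$.

Suppose $s,s'$ are not exceptional and satisfy $(*)$. Then the geometric Galois group
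of $E_sE_{s'}$ has a subgroup that restricts onto $\Gamma_s$ and acts trivially on
$E_{s'}$. So $(r_s-r_s^\flat)(r_{s'}-r_{s'}^\flat)$ has mean $0$ on each coset of the
geometric Galois group. Chebotarev's theorem and \eqref{eq:J} give
$$
\frac1p\sum_{t\in B_p}J_0(s,t)J_0(s',t)\ll p^{-1/2}.
$$
For the other $O(p)$ pairs this expression is $O(1)$. Thus the matrix
$p^{-2}J_0J_0^{\rm T}$ has Hilbert--Schmidt norm $O(p^{-1/2})$, and so $p^{-1}J_0$ has
operator norm $O(p^{-1/4})$. Finally,
$$
\rho_i(f(x_j)\lambda)(s)=\frac{|B_p|\,p^{d-1}}{|V|}\cdot\frac1p\sum_tJ_0(s,t)f(t),
$$
where the first factor is bounded. The lemma follows.
\end{proof}

\subsection*{The problem at one prime}
Fix $\eta$ with $0<\eta<1/k$, and let $\Theta_\eta$ be the set of $\theta\in\Theta$
with every $\theta_i\ge\eta$. For $w$ and $\pi$ as in \eqref{eq:c} and \eqref{eq:q},
put
$$
I_{i,p}(w,\pi)=\frac1p\sum_{t\in T_p}Q(w_{i,t})
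+\sum_C\mu(C)\,Q\left(\frac{\pi_i(C)}{\mu(C)}\right).
$$
For $\theta\in\Theta_\eta$, the sum $\sum_i\theta_iI_{i,p}$ attains its least value,
which is $A_p(\theta)$.

\begin{prop}\label{prop:local}
We have $A_p(\theta)\ll1/p$ uniformly on $\Theta$. Let $\theta\in\Theta_\eta$, let
$p>p_1(\eta)$, and let $(w,\pi)$ minimize $\sum_i\theta_iI_{i,p}$. Then
\begin{enumerate}[{\rm(a)}]
\item there is a test at $p$ with gain $A_p(\theta)+O_\eta(p^{-3/2})$;
\item there is a coupling at $p$ with $W_i\ll_\eta1$ and
$H_{i,p}=I_{i,p}(w,\pi)+O_\eta(p^{-5/4})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi^\lambda$ be the distribution of patterns under $\lambda$. Taking $w=0$ in
\eqref{eq:c} gives $c_p\le\deg h$. Taking $\pi^\lambda$ in \eqref{eq:q} and using
\eqref{eq:flat} gives $q_p\ll1/p$. This proves the first assertion.

From now on constants may depend on $\eta$. Let $u_i$ be the function on $B_p$ equal to
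$\pi_i(C)/\mu(C)$ on each cell $C$. Chebotarev's theorem gives $\mu(C)\gg1$, so the two
bounds just proved imply
\begin{equation}\label{eq:sizes}
w_{i,t}\ll1,\qquad u_i=1+O(p^{-1/2}).
\end{equation}

(a) Note that $Q'(x)=\log x$. If $v$ is the vector of a shallow solution, then
$w+\delta v\in\K_p$ for all $\delta>0$. By minimality, $w_{i,t}>0$ whenever
$v_{i,t}=1$, and
\begin{equation}\label{eq:kkt1}
\sum_{(i,t):\,v_{i,t}=1}\theta_i\log w_{i,t}\ge0.
\end{equation}
Comparing $w$ with its scalar multiples gives $\sum\theta_iw_{i,t}\log w_{i,t}=0$,
and so
\begin{equation}\label{eq:kkt2}
c_p=\sum_{i,t}\theta_i(1-w_{i,t}).
\end{equation}
Similarly, moving $\pi$ toward the point mass at a pattern $(C_1,\dots,C_k)$ gives
\begin{equation}\label{eq:kkt3}
\sum_i\theta_i\log u_i(C_i)\ge\sum_i\theta_i\sum_C\pi_i(C)\log u_i(C)=q_p.
\end{equation}
With $b$ a large constant, define
$$
g_i(t)=\begin{cases}\e^{-q_p}u_i(t),&t\in B_p,\\
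(1+bp^{-1/2})\,w_{i,t},&t\in T_p.\end{cases}
$$
For a solution with no special coordinate, $\prod g_i(x_i)^{\theta_i}\ge1$ by
\eqref{eq:kkt3}. For any other shallow solution, \eqref{eq:sizes} and \eqref{eq:kkt1}
show that the product is at least
$$
(1+bp^{-1/2})^\eta\,(1-O(p^{-1/2}))\ge1,
$$
provided $b$, and then $p$, are large enough. So we have a test. Its means are
$$
\overline g_i=1-q_p-\frac1p\sum_{t\in T_p}(1-w_{i,t})+O(p^{-3/2}),
$$
and (a) follows from \eqref{eq:kkt2}.

(b) Each pattern $\tau$ occurs at a rational point of some geometric component of $Y$
modulo $p$. Since $Y$ is smooth, this component is defined over $\F_p$. No $x_i$ is
constant on it, because the point has no special coordinate and so lies in $Y^\circ$.
Apply Chebotarev's theorem to the cover that splits $\prod_iR(x_i,Z)$. It shows that
$\tau$ occurs at a proportion $\gg1$ of the rational points of the component. So the
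uniform measure $\lambda_\tau$ on these points has $\rho_i(\lambda_\tau)\ll1$. If
$\pi^\lambda(\tau)>0$, we take the component to be $Y_0$. Then $\pi^\lambda(\tau)\gg1$,
and $\lambda_\tau$ is $\lambda$ conditioned on $\tau$.

We use Hoffman's bound~\cite{Ho}: for a fixed matrix $A$, if $z\ge0$ and the system
$Az'=a$, $z'\ge0$ is soluble, then it has a solution with $|z'-z|\ll_A|Az-a|$. The
marginals of $\pi$ and $\pi^\lambda$ differ by $O(p^{-1/2})$, by \eqref{eq:flat} and
\eqref{eq:sizes}. The map to marginals is given by a matrix of zeros and ones of bounded
size. So there is a distribution $\pi'$ with the same marginals as $\pi$ and with
$\pi'=\pi^\lambda+O(p^{-1/2})$.

Put $\nu'=\sum_\tau\pi'(\tau)\lambda_\tau$. Since
$\lambda=\sum_\tau\pi^\lambda(\tau)\lambda_\tau$, we have
$\rho_i(\nu')=1+O(p^{-1/2})$, and $\nu'\ge\lambda/2$ for large $p$. Write
$$
\rho_i(\nu')=u_i+f_i.
$$
Then $f_i\ll p^{-1/2}$, and $f_i$ has sum $0$ over each cell because $\pi'_i=\pi_i$.
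The fluctuations $f_i$ could add as much as a constant times $1/p$ to the entropies,
which is too much. We remove them by passing to
$$
\nu''=\nu'-\sum_jf_j(x_j)\lambda,
$$
which is a positive measure for large $p$. By \eqref{eq:flat}, we have
$\rho_i(f_i(x_i)\lambda)=f_i+O(1/p)$. For $j\ne i$, the function
$\rho_i(f_j(x_j)\lambda)$ is $O(p^{-1/2})$ pointwise, and Lemma~\ref{lem:mixing} bounds
its $L^2$ norm by $O(p^{-3/4})$. Hence $\rho_i(\nu'')=u_i+e_i$, where
\begin{equation}\label{eq:e}
\|e_i\|_\infty\ll p^{-1/2},\qquad\|e_i\|_2\ll p^{-3/4}.
\end{equation}
In particular, $\nu''$ has total mass $1+O(p^{-3/4})$.

By Lemma~\ref{lem:cone}, we may write $w=\sum m_vv$ over the basic vectors, with
$m_v\ge0$. These vectors are nonzero, so $m_v\ll1$ by \eqref{eq:sizes}. The measure
$p^{-1}\sum m_v\lambda_v$ has total mass $O(1/p)$. It gives the event $x_i=t$ mass
$w_{i,t}/p$ for $t\in T_p$, and mass $O(p^{-2})$ for $t\in B_p$. Add to it the multiple
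of $\nu''$ that makes the total mass $1$; the multiplier is $1+O(p^{-3/4})$. By
Lemma~\ref{lem:lift}(b) we obtain a coupling with $W_i=w_{i,t}$ at $t\in T_p$, and with
$W_i=u_i+e_i'$ on $B_p$, where $e_i'$ also satisfies \eqref{eq:e}. Since
$Q'\ll p^{-1/2}$ between $u_i$ and $u_i+e_i'$,
$$
\|Q(u_i+e_i')-Q(u_i)\|_1\ll p^{-1/2}\|e_i'\|_2\ll p^{-5/4}.
$$
As $|B_p|/p=1+O(1/p)$ and $Q(u_i)\ll1/p$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $p$ be a prime giving the obstruction. By Greenberg's theorem, each solution
modulo $n=p^{C_1\ell+v_p(C_2)+1}$ has a coordinate in one of $O(1)$ fixed classes
modulo $p^{\ell+1}$. Deleting these classes gives
$1-D_X(n)\ll p^{-\ell}\ll n^{-1/C_1}$. Now take the largest $\ell$ with $n\le N$.

(ii) For large $p$, the uniform measure on $(Y_0\cap Y^\circ)(\F_p)$ gives a coupling
with $W_i\ll1$, by Lang--Weil and Lemma~\ref{lem:lift}(b). Lemma~\ref{lem:lift}(a)
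covers the other primes. Since $\omega(n)\ll\log N/\log\log N$ for $n\le N$, the upper
bound follows from Lemma~\ref{lem:coupling}(a).

For the lower bound, say $x_1$ is composite. Choose a generator $z$ of the algebraic
closure of $\Q(x_1)$ in $\Q(X)$, integral over $\Z[x_1]$. Its minimal polynomial
$U(x_1,Z)$ is absolutely irreducible, of degree at least $2$ in $Z$. Choose a nonzero
$h_1\in\Z[t]$ such that $X$ is normal wherever $\prod h_1(x_i)\ne0$. The function $z$
is regular at such points. So if $x\in X(\Z_p)$ and $p\nmid\prod h_1(x_i)$, then
$U(x_1,Z)$ has a root in $\Q_p$, hence in $\Z_p$, and hence modulo $p$.

The geometric Galois group of $U$ is transitive, so it contains an element with no
fixed point. Let $p$ be a large prime that splits completely in the constant field of
the splitting field of $U$. By Chebotarev's theorem there are $\gg p$ residues $t$ with
$h_1(t)\ne0$ for which $U(t,Z)$ has no root in $\F_p$. Set $g_1=1/2$ at these residues,
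set every $g_i=2$ at the roots of $h_1$, and let all other values be $1$. Then
$\prod g_i(x_i)\ge1$ on $X(\Z_p)$. This is a test for $h=1$ and $\theta_i=1/k$, with
gain $\gg1$. These primes have positive density, so Lemma~\ref{lem:test}(a), applied to
those up to $(\log N)/2m$, gives the lower bound.

(iii) The assertions on $c_p$ and $A_p$ are in Lemma~\ref{lem:cone} and
Proposition~\ref{prop:local}. Write $M=M(\log N)$ and fix $\eta$. Take
$\theta'\in\Theta$ that comes within $1$ of the supremum defining $M$, and set
$\theta_i=(1-k\eta)\theta_i'+\eta$. Since $I_{i,p}\ge0$, we have
$A_p(\theta)\ge(1-k\eta)A_p(\theta')$. Proposition~\ref{prop:local}(a) and
Lemma~\ref{lem:test}(b) give
\begin{equation}\label{eq:lower}
\log(1/\eps_X(N))\ge(1-k\eta)M-O_\eta(\log(M+2)).
\end{equation}

For the other direction, consider
$$
\sum_i\theta_iI_i,\quad\hbox{where}\quad
I_i=\sum_{p_1<p\le\log N}I_{i,p}(w^{(p)},\pi^{(p)}).
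$$
This is linear in $\theta\in\Theta_\eta$, and it is continuous and convex in the
variables $(w^{(p)},\pi^{(p)})$. By \eqref{eq:sizes} we may confine these to a compact
convex set containing all the minimizers. The minimax theorem gives a saddle point,
whose $\theta$-coordinate we call $\theta^*$. At this point each $(w^{(p)},\pi^{(p)})$
is a minimizer for $\theta^*$, and for all $\theta\in\Theta_\eta$,
$$
\sum_i\theta_iI_i\le\sum_i\theta_i^*I_i=\sum_{p_1<p\le\log N}A_p(\theta^*)\le M.
$$
Taking $\theta_i$ as large as possible shows that $I_i\le M/(1-k\eta)$ for each $i$.
Apply Proposition~\ref{prop:local}(b) to these minimizers, and to any minimizers for
$\theta^*$ at the larger primes. Use Lemma~\ref{lem:lift}(a) for $p\le p_1$. The
resulting couplings have $W_i\ll_\eta1$ and $H_{i,p}\ll_\eta1/p$. So
Lemma~\ref{lem:coupling}(b) gives
\begin{equation}\label{eq:upper}
\log(1/\eps_X(N))\le\frac M{1-k\eta}+O_\eta(\sqrt{M+1}).
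\end{equation}
If $M$ is bounded, \eqref{eq:upper} shows that $X$ is not avoidable. Otherwise $M$
increases to infinity. We let $N\to\infty$ and then $\eta\to0$ in \eqref{eq:lower} and
\eqref{eq:upper}, and the theorem follows.
\end{proof}

\begin{proof}[Proofs of the corollaries]
Let $\theta^0=(1/k,\dots,1/k)$. Since $A_p(\theta)\le kA_p(\theta^0)$, the function $M$
is unbounded exactly when $\sum A_p(\theta^0)$ diverges. Also, $c_p(\theta^0)=0$ exactly
when $(1,\dots,1)\in\K_p$. This condition depends only on a Frobenius class, so
Corollary~\ref{cor:criterion} follows from the Chebotarev density theorem.

In Corollary~\ref{cor:power} no variable is composite, and every polynomial $P$ is
linear in $Z$. So we may take $R=Z$. There is then a single cell, and $q_p=0$. The
density theorem gives $M(y)=(\kappa+o(1))\log\log y$. If $\kappa=0$, then $c_p$
vanishes identically for large $p$, and $M$ is bounded.
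\end{proof}

\begin{rem}
For $ab=c$ we may take $Y=X$, $h=t$, and $R=Z$. The strata are the two punctured axes
of the $(a,b)$-plane, so $\K_p$ consists of the vectors $(\alpha,\beta,\alpha+\beta)$
with $\alpha,\beta\ge0$. By the minimax theorem,
$$
\kappa=\min_{\alpha,\beta}\,\max\{Q(\alpha),Q(\beta),Q(\alpha+\beta)\}
=Q(\e/4)=1-\tfrac12\e\log2,
$$
in agreement with \eqref{eq:KLP}.
\end{rem}

\section{Monomial equations}

For a particular equation it is often quickest to exhibit a test and a coupling that
match. We do this for the equations considered in Section 3 of~\cite{KLP1}.

\begin{theorem}\label{thm:monomial}
Let $r>s\ge1$ be integers and let $\xi=\e\,(s^s/r^r)^{1/(r-s)}$. For the equation
$a_1\cdots a_r=b_1\cdots b_s$ we have
$$
\eps_X(N)=(\log\log N)^{-Q(s\xi)+o(1)}.
$$
For $abc=d^2$ the same holds with $r=3$ and $s=2$, where
$Q(s\xi)=Q(8\e/27)\approx0.0203$.
\end{theorem}

\begin{proof}
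Put $\alpha=s\xi$ and $\beta=r\xi$. The definition of $\xi$ gives $Q(\alpha)=Q(\beta)$,
so $\alpha<1<\beta$. Call the common value $\kappa$.

Take $h=t$. In a shallow solution, equally many $a$'s and $b$'s are divisible by $p$.
Let $g_i(0)$ be $\alpha$ for the $a$'s and $\beta$ for the $b$'s, and let $g_i=1$
elsewhere. Give each $a$ the weight $\theta_a$ and each $b$ the weight $\theta_b$, where
$$
r\theta_a+s\theta_b=1,\qquad\theta_a\log\alpha+\theta_b\log\beta=0.
$$
This is a test. Since $r\alpha=s\beta$, we have
$r\theta_a\alpha\log\alpha+s\theta_b\beta\log\beta=0$. So the gain is
$$
\frac{r\theta_a(1-\alpha)+s\theta_b(1-\beta)}p+O(p^{-2})=\frac\kappa p+O(p^{-2}).
$$

For a coupling at a large prime, choose each of the $rs$ pairs $(a_i,b_j)$ with
probability $\xi/p$, and otherwise choose no pair. Take a Haar-random element of the
group of solutions in units, and multiply the two chosen coordinates by $p$. Every
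entropy is $\kappa/p+O(p^{-2})$. At small primes use the unit solutions alone.
Lemmas~\ref{lem:test} and~\ref{lem:coupling} now give the first assertion.

A set with no solution to $a_1a_2a_3=b_1b_2$ has none to $abc=d^2$, which gives one
bound for the latter equation. For the other, use the same coupling with the pairs
$(a,d)$, $(b,d)$, $(c,d)$ replaced by the triples $(a,b,d)$, $(a,c,d)$, $(b,c,d)$. Then
$a,b,c$ are each divisible by $p$ with probability $2\xi/p$, and $d$ is with probability
$3\xi/p$, so the entropies are as before.
\end{proof}

By contrast, $ab+1=cd$ is not avoidable. Haar measure on ${\rm SL}_2(\Z_p)$ gives a
coupling with $W_i=1+O(1/p)$, so the entropies are $O(p^{-2})$ and
Lemma~\ref{lem:coupling} applies.

\section{An example with elliptic curves}

We now show that the term $q_p$ can decide whether an equation is avoidable.

\begin{theorem}\label{thm:elliptic}
Let $f$ and $g$ be monic cubics, each with three distinct integer roots, and let $X$ be
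given by
$$
f(x)u^2=g(y)v^2.
$$
If the elliptic curves $z^2=f(t)$ and $z^2=g(t)$ are isogenous over $\Q$, then $X$ is
not avoidable. If they are not, then $\eps_X(N)=(\log\log N)^{-1/4+o(1)}$.
\end{theorem}

\begin{proof}
For large $p$, let $\chi$ be the quadratic character modulo $p$, and put
$$
a_p=-\sum_{t\in\F_p}\chi(f(t)),\qquad b_p=-\sum_{t\in\F_p}\chi(g(t)),\qquad
s_p=\frac{a_p-b_p}{2p}.
$$
Then $a_p$ and $b_p$ are the traces of Frobenius, and they are $O(\sqrt p)$.

Let the roots of $h$ be $0$ and the roots of $fg$. In a shallow solution we have
$uv\ne0$, and the valuations of $f(x)$ and $g(y)$ are at most $1$ and have the same
parity. It follows that $\chi(f(x))=\chi(g(y))$, both sides possibly being $0$. So the
functions $\exp(s_p\chi(f(x)))$ and $\exp(-s_p\chi(g(y)))$, each with weight $1/2$,
form a test; for $u$ and $v$ we take the constant $1$ with weight $0$. The gain is
$$
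\tfrac12\Big(s_p\frac{a_p-b_p}p-s_p^2\Big)+O(p^{-3/2})=\tfrac12s_p^2+O(p^{-3/2}).
$$

For a coupling, first choose $x$ and $y$. For each sign, with probability
$(p-3\mp\frac12(a_p+b_p))/2p$, take them uniformly subject to
$\chi(f(x))=\chi(g(y))=\pm1$. For each sign, with probability $3/2p$, take them
uniformly subject to $f(x)$ and $g(y)$ having valuation $1$ and
$\chi(f(x)/p)=\chi(g(y)/p)=\pm1$. In every case $g(y)/f(x)$ is the square of a unit.
Take $v$ uniformly in $\Z_p$, and let $u$ be $v$ times this unit. Then $u$ and $v$ are
both uniform.

There are $(p-3\mp a_p)/2$ residues with $\chi(f(x))=\pm1$, so the density of $x$ on
them is $1\pm s_p+O(1/p)$. The density is $p/(p-1)$ where $f(x)$ has valuation $1$, and
it is $0$ on the remaining set, which has measure $3/p^2$. So the entropy of $x$ is
$\frac12s_p^2+O(p^{-3/2})$, and likewise for $y$.

At a small prime, take $x$ uniformly in a sufficiently small ball about a root of $f$.
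The inverse function theorem gives an analytic function $y(x)$, with nonzero derivative
and values near a root of $g$, such that $g(y)=f(x)$. Taking $u=v$ uniform gives a
coupling.

Lemmas~\ref{lem:test} and~\ref{lem:coupling} now yield
\begin{equation}\label{eq:traces}
\log\frac1{\eps_X(N)}=K+O(\sqrt{K+1}),\qquad
K=\frac18\sum_{p_0<p\le\log N}\frac{(a_p-b_p)^2}{p^2}.
\end{equation}
For isogenous curves $K=0$. Otherwise, by the modularity theorem~\cite{BCDT} and the
isogeny theorem~\cite{Fa}, the curves correspond to distinct newforms. The
Rankin--Selberg orthogonality relations (see~\cite{LWY}) then state that
$$
\sum_{p\le y}\frac{a_p^2}{p^2}=\log\log y+O(1),\qquad
\sum_{p\le y}\frac{a_pb_p}{p^2}=O(1),
$$
and the first of these holds for $b_p$ as well. Hence
$K=\frac14\log\log\log N+O(1)$.
\end{proof}

The curve $z^2=t(t^2+At+B)$ is $2$-isogenous to $z^2=t(t^2-2At+A^2-4B)$. With $A=5$ and
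$B=4$ these are the two curves in \eqref{eq:no}. In \eqref{eq:yes}, the first curve has
good reduction at $7$ and the second has multiplicative reduction there, so they are
not isogenous. This proves the assertions in the introduction.

\section{Densities and further problems}

We return to $ab=c$ and write $D(n)$ for $D_X(n)$. In~\cite{KLP1} the set
$\NN(u)=\{n:D(n)>u\}$ is shown to have a logarithmic density, and the existence of its
asymptotic density is left open. This can be settled by a short separate argument.

\begin{prop}
For every $u\in[0,1)$, the set $\NN(u)$ has an asymptotic density.
\end{prop}

\begin{proof}
For a squarefull number $m$ and a finite abelian group $G$, let $D(m,G)$ be the
greatest density of a product-free subset of the multiplicative semigroup
$(\Z/m\Z)\times G$. Put $D^*(m)=\sup_GD(m,G)$. Let $\NN_m$ be the set of numbers $mr$
with $r$ squarefree and coprime to $m$. These sets partition the positive integers, and
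they have asymptotic densities with sum $1$.

For squarefree $r$, the semigroup $\Z/r\Z$ is the disjoint union of the groups
$\{a:\gcd(a,r)=d\}$ for $d\mid r$. Hence $D(n)\le D^*(m)$ for $n\in\NN_m$. So $\NN_m$
is disjoint from $\NN(u)$ if $D^*(m)\le u$.

If $D^*(m)>u$, choose $G$ with $D(m,G)>u$, and write $G$ as a quotient of
$(\Z/e\Z)^\ell$. Choose $z>m$ with $(1-1/z)^\ell D(m,G)>u$. All integers $n$ outside a
set of density $0$ have $\ell$ distinct prime factors $p>z$ with $p\equiv1\pmod e$. If
$q$ is their product, then $G$ is a quotient of $(\Z/q\Z)^\times$. So for such
$n\in\NN_m$,
$$
D(n)\ge D(mq)\ge(1-1/z)^\ell D(m,G)>u.
$$
Thus the asymptotic density of $\NN(u)$ exists, and it is the sum of the densities of
the sets $\NN_m$ with $D^*(m)>u$.
\end{proof}

Conditions (a), (b), and (c) of Corollary~\ref{cor:criterion} are algebraic, and one
would like an algebraic form of (d) in general. The proof of \eqref{eq:traces}, with
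Weil's bound, applies to any two monic polynomials of the same degree, each with
distinct integer roots. So such a form would have to decide whether
$\sum(a_p-b_p)^2/p^2$ converges for two hyperelliptic curves of this kind. The
generalized Sato--Tate conjecture predicts that it converges only when their Jacobians
are isogenous. We do not know how to prove this.

We have not classified reducible systems, nor varieties with a composite variable that
are not almost normal. Finally, it would be interesting to know for which equations
$\eps_X(N)$ can be found up to a constant factor, and whether the square root of the
triple logarithm in \eqref{eq:KLP} is typical.

\end{document}
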